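\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand\EE{\mathsf{E}}
\newcommand\PP{\mathsf{P}}
\newcommand\egaldef{\stackrel{\mbox{\tiny def}}{=}}

\title{Birth and Death Processes on Random Trees:\\
A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns a random tree in which every vertex produces children at
rate $\lambda$ and every leaf disappears at rate $\mu$. Fayolle, Krikun and
Lasgouttes proved that the process is ergodic for
$\rho=\lambda/\mu\le e^{-1}$ and transient otherwise. They also computed the
mean lifetime $m$ of a vertex and bounded the probability $\ell$ that a vertex
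is eventually deleted. We give a short proof of all these statements, based on
the remark that a vertex outlives its children. If $\ell=1$, Fatou's lemma
turns this remark into the bound $\lambda m\le1$. If $\ell<1$, the
Cauchy--Schwarz and Jensen inequalities turn it into
$e^{-\ell}\le\rho\ell\le1$. The whole theorem follows from these two
estimates.
\end{abstract}

\section{Introduction and model description}\label{MODEL}

Fayolle, Krikun and Lasgouttes~\cite{FKL}, continuing~\cite{FK}, studied a
random tree subject to both insertions and deletions. They found that it
passes directly from ergodicity to transience, without being null recurrent
for any value of the parameters. Our purpose is to give an elementary proof of
their classification theorem, including its quantitative parts.

The model is a continuous time Markov chain $G=\{G(t),t\ge0\}$ on finite
rooted trees, taken up to isomorphism and started from the root $v_0$ alone.
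It has two parameters $\lambda,\mu>0$ and is driven by independent Poisson
processes, two for each vertex.

\begin{itemize}
\item \textbf{Adjunction.} While it is present, a vertex gives birth to
  children at rate~$\lambda$.
\item \textbf{Deletion.} Every vertex carries a \emph{clock} ringing at rate
  $\mu$. A vertex other than $v_0$ is removed at the first ring that finds it
  without a living child. The clock of $v_0$ has no effect on $G$.
\end{itemize}

The chain is irreducible. It does not explode, because the number of vertices
born by time $t$ is dominated by a Yule process of rate $\lambda$. As usual,
\emph{ergodic} means positive recurrent. We set
\[
  \rho\egaldef\frac{\lambda}{\mu},\qquad
  u(t)\egaldef\PP\bigl\{G(t)=\{v_0\}\bigr\}.
\]

Two textbook facts will be used. First, an irreducible non-explosive chain is
recurrent if and only if its return probability $u$ satisfies
$\int_0^\infty u(t)\,dt=\infty$, and ergodic if and only if
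$\lim_{t\to\infty}u(t)>0$ (see~\cite[Chapter~3]{NOR}). Secondly, a Poisson
process with i.i.d.\ marks is a Poisson process on the product space, so that
its restrictions to disjoint sets are independent (see~\cite{KIN}).

\subsection{Organization of the paper, results and related studies}

Section~\ref{CLASS} states and proves the classification, which is Theorem~2.1
of~\cite{FKL}. Section~\ref{STAT} is a brief complement on the stationary law.

The only earlier proof we know is that of~\cite{FKL}, which analyzes a
nonlinear integral system for the lifetime distribution. Ergodicity is
obtained there from a uniqueness argument and a monotone iterative scheme.
Transience comes from comparing an integro-differential equation with a family
of differential equations. The lower bound on the probability $\ell$ of
deletion requires a second iterative scheme and a study of the poles of its
Laplace transforms.

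None of these three steps is needed here. We show that $\ell=1$ forces
$\rho\le e^{-1}$ and that $\ell<1$ forces $\rho>e^{-1}$, so each implication
supplies the converse of the other. The estimates behind these implications
are at the same time the quantitative parts of the theorem. From~\cite{FKL} we
keep the description of the children of a vertex as an M/G/$\infty$ queue
(lemma~\ref{QUEUE}) and the evaluation of the resulting renewal identity as
$s\to0$. Both are proved again below, and both are close to classical busy
period computations~\cite{TAK}. The new ingredient is lemma~\ref{SPLIT},
together with the two estimates drawn from it.

The corresponding model with at most $d$ children per vertex was classified by
Puha~\cite{PUH} for $d=2$ and by Liggett~\cite{LIG} for all finite $d$. Their
approach goes through reversibility, flows and a stochastic monotonicity
theorem for conditioned distributions. Ours is closer in spirit to two
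familiar devices for Galton--Watson processes~\cite{AN}: linearizing the
equation for the survival probability near $0$, and separating mortal from
immortal lines of descent.

\section{Classification of the process}\label{CLASS}

Following~\cite{FKL}, call \emph{$\mu$-event} a ring of the clock of $v_0$ at
a time when $G(t)=\{v_0\}$. Let $\tau\in(0,\infty]$ be the time of the first
$\mu$-event, and put
\[
  \ell\egaldef\PP\{\tau<\infty\},\qquad m\egaldef\EE\tau,\qquad
  f(s)\egaldef\EE\bigl[e^{-s\tau};\,\tau<\infty\bigr],\quad s\ge0 .
\]
The \emph{lifetime} of a vertex is the time from its birth to its removal, and
is infinite if the vertex is never removed. Let $X(t)$ be the number of
children of $v_0$ alive at time $t$.

\begin{lemma}\label{QUEUE}
The lifetime of each vertex other than $v_0$ is distributed as $\tau$. The
variable $X(t)$ is Poisson with mean $\lambda\EE[\tau\wedge t]$, and
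\begin{align}
  u(t)&=\exp\bigl\{-\lambda\EE[\tau\wedge t]\bigr\},\label{EMPTY}\\
  \mu\int_0^\infty e^{-st}u(t)\,dt&=\frac{f(s)}{1-f(s)},\qquad s\ge0,
  \label{RENEW}
\end{align}
with the convention $1/0=\infty$. Hence $G$ is recurrent if and only if
$\ell=1$, and ergodic if and only if $m<\infty$.
\end{lemma}

\begin{proof}
The subtree rooted at a vertex $v\ne v_0$ is driven only by the Poisson
processes of $v$ and of its descendants. It evolves as a copy of $G$, and $v$
is removed at the first $\mu$-event of this copy. So the lifetime of $v$ has
the law of $\tau$. Different children of $v_0$ use independent processes.
Therefore the pairs (birth time, lifetime) of the children of $v_0$ form a
Poisson process $\Pi$ on $(0,\infty)\times(0,\infty]$, of intensity
$\lambda\,dy\otimes\PP\{\tau\in dz\}$, independent of the clock of $v_0$.

The variable $X(t)$ counts the points $(y,z)$ of $\Pi$ with $y\le t<y+z$. It
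is thus Poisson with mean
$\lambda\int_0^t\PP\{\tau>t-y\}\,dy=\lambda\EE[\tau\wedge t]$, which gives
(\ref{EMPTY}).

Next we compute in two ways the expectation of $\sum_T e^{-sT}$, where $T$
runs over the $\mu$-events. Since the clock of $v_0$ is independent of $G$, it
equals the left-hand side of (\ref{RENEW}). Since $G$ and the clock start
afresh at each $\mu$-event, it also equals $\sum_{n\ge1}f(s)^n$.

The last assertion follows from (\ref{RENEW}) at $s=0$, where $f(0)=\ell$, and
from (\ref{EMPTY}), which shows that $u(t)\to e^{-\lambda m}$ as $t\to\infty$.
\end{proof}

We can now state the result.

\begin{theorem}[Fayolle, Krikun and Lasgouttes]\label{MAIN}\mbox{}
\begin{itemize}
\item[(A)] $G$ is ergodic exactly when $\rho\le e^{-1}$.
\item[(B)] In that case $m=r/\lambda$, where $r\le1$ is the smallest solution
  of
  \begin{equation}\label{ROOT}
    re^{-r}=\rho .
  \end{equation}
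  Moreover, $r$ is the mean number of children of a vertex at steady state.
\item[(C)] If $\rho>e^{-1}$, then $G$ is transient and $\ell<1$. For every
  $\rho>0$, with $x>0$ defined by $xe^x=1/\rho$,
  \begin{equation}\label{BOUNDS}
    \min(1,x)\le\ell\le\min\Bigl(1,\frac1\rho\Bigr).
  \end{equation}
  Finally, $\rho\ell\to1$ as $\rho\to\infty$.
\end{itemize}
\end{theorem}

\paragraph{Remark}
In~\cite{FKL} the lower bound is printed as $x\le\ell$. This agrees with
(\ref{BOUNDS}) for $\rho\ge e^{-1}$, which is the range where it is derived in
that paper. For $\rho<e^{-1}$ one has $x>1$, so the truncation at $1$ is
necessary.

The proof treats the cases $\ell=1$ and $\ell<1$ in turn, and both rest on the
same decomposition. Take $c\in(0,\infty]$ such that
\[
  \theta_c\egaldef\PP\{\tau\ge c\}>0 .
\]
Call a child of $v_0$ \emph{long-lived} if its lifetime is at least $c$, and
\emph{short-lived} otherwise. Let $S_c$ be the birth time of the first
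long-lived child. Let $\sigma_c\in(0,\infty]$ be the first ring of the clock
of $v_0$ at which no short-lived child is alive.

\begin{lemma}\label{SPLIT}
The variable $S_c$ is exponential with parameter $\lambda\theta_c$ and is
independent of $\sigma_c$. Furthermore,
\begin{equation}\label{ALT}
  \tau=\sigma_c\ \text{ if }\ \sigma_c<S_c,\qquad\qquad
  \tau\ge c\ \text{ if }\ \sigma_c\ge S_c .
\end{equation}
\end{lemma}

\begin{proof}
Long-lived and short-lived children are the points of $\Pi$ in two disjoint
sets, which gives the first assertion. By definition $\tau\ge\sigma_c$. If
$\sigma_c<S_c$, no child of either kind is alive at time $\sigma_c$, so
$\tau=\sigma_c$. Otherwise $\tau\ge S_c$. As a child is alive throughout
$[S_c,S_c+c)$, we then have $\tau\ge S_c+c$.
\end{proof}

\subsection{Ergodicity}

\begin{lemma}\label{ERG}
If $\ell=1$, then $\lambda m\le1$ and $\rho=\lambda m\,e^{-\lambda m}$.
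\end{lemma}

\begin{proof}
Let $c$ be finite. Then $\theta_c\ge e^{-\mu c}>0$, since the clock may not
ring before time $c$. By (\ref{ALT}), $\sigma_c=\tau$ on the event
$\{\tau<c\}$, and lemma~\ref{SPLIT} yields
\begin{equation}\label{KEY}
  \theta_c\ \ge\ \PP\{S_c\le\sigma_c\}
  \ =\ \EE\bigl[1-e^{-\lambda\theta_c\sigma_c}\bigr]
  \ \ge\ \EE\bigl[1-e^{-\lambda\theta_c\tau};\,\tau<c\bigr].
\end{equation}
Divide by $\theta_c$ and let $c\to\infty$. Since $\ell=1$, we have
$\theta_c\to0$, so the integrand on the right tends almost surely to
$\lambda\tau$. Fatou's lemma gives $1\ge\lambda m$.

Now multiply (\ref{RENEW}) by $s$ and let $s\downarrow0$. The left-hand side
becomes $\mu\int_0^\infty e^{-y}u(y/s)\,dy$, which tends to
$\mu e^{-\lambda m}$. The right-hand side tends to $1/m$, because $f(s)\to1$
and $(1-f(s))/s\to m$. Hence $\mu e^{-\lambda m}=1/m$, which is the second
claim.
\end{proof}

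\subsection{Transience}

\begin{lemma}\label{TRANS}
If $\ell<1$, then $e^{-\ell}\le\rho\ell\le1$.
\end{lemma}

\begin{proof}
Apply lemma~\ref{SPLIT} with $c=\infty$, writing $\sigma=\sigma_\infty$ and
$a\egaldef\lambda\theta_\infty=\lambda(1-\ell)>0$. By (\ref{ALT}),
\[
  f(s)=\EE\bigl[e^{-s\sigma};\,\sigma<S_\infty\bigr]=\EE\,e^{-(s+a)\sigma},
\]
so the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
  f(a)=\EE\,e^{-2a\sigma}\ge\bigl(\EE\,e^{-a\sigma}\bigr)^2=f(0)^2=\ell^2 .
\end{equation}

Put $\varepsilon(t)\egaldef\lambda\EE[\tau\wedge t;\,\tau<\infty]\ge0$, so
that (\ref{EMPTY}) reads $u(t)=e^{-at-\varepsilon(t)}$. Taking $s=0$ in
(\ref{RENEW}) and multiplying by $a/\mu=\rho(1-\ell)$, we get
\begin{equation}\label{AVERAGE}
  \rho\ell=\int_0^\infty e^{-\varepsilon(t)}\,ae^{-at}\,dt .
\end{equation}
In particular $\rho\ell\le1$. Moreover
$\int_0^\infty(y\wedge t)\,ae^{-at}\,dt=(1-e^{-ay})/a$ for $y\ge0$, whence, by
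Fubini's theorem and (\ref{CS}),
\[
  \int_0^\infty\varepsilon(t)\,ae^{-at}\,dt
  =\frac{\lambda}{a}\bigl(\ell-f(a)\bigr)
  \le\frac{\ell-\ell^2}{1-\ell}=\ell .
\]
Jensen's inequality in (\ref{AVERAGE}) now gives $\rho\ell\ge e^{-\ell}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{MAIN}]
By lemmas~\ref{QUEUE}, \ref{ERG} and~\ref{TRANS}, there are only two
possibilities.
\begin{itemize}
\item Either $\ell=1$. Then $m<\infty$, so $G$ is ergodic, and
  $\rho=\lambda m\,e^{-\lambda m}\le e^{-1}$.
\item Or $\ell<1$. Then $G$ is transient, and $1/\rho\le\ell e^{\ell}<e$, so
  $\rho>e^{-1}$.
\end{itemize}
The first case therefore occurs exactly when $\rho\le e^{-1}$. This proves (A)
and the first sentence of (C).

In the first case, $\lambda m$ solves (\ref{ROOT}) and lies in $[0,1]$, where
$y\mapsto ye^{-y}$ is strictly increasing. So $\lambda m$ is the smallest
solution $r$. By lemma~\ref{QUEUE}, $X(t)$ converges in law to a Poisson
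variable with mean $r$. The same is true at any other vertex when, as
in~\cite{FKL}, its subtree is continued beyond its $\mu$-events, for that
subtree is then a copy of $G$ (see also corollary~\ref{GW}). This proves (B).
Also, (\ref{BOUNDS}) is immediate in this case, as $\ell=1<1/\rho$.

In the second case, lemma~\ref{TRANS} gives $\ell\le1/\rho$ and
$\ell e^\ell\ge1/\rho=xe^x$, that is $\ell\ge x$. This proves (\ref{BOUNDS}).
Finally $e^{-1/\rho}\le e^{-\ell}\le\rho\ell\le1$, so $\rho\ell\to1$ as
$\rho\to\infty$.
\end{proof}

\paragraph{Subsidiary comments}
The empty state of a general M/G/$\infty$ queue can be null recurrent
(see~\cite{POP} for queues with infinite mean service time). For instance, if
the service time exceeds $t$ with probability $1/(2\lambda t)$ for large $t$,
then the probability of being empty is of order $t^{-1/2}$. What rules this
out for $G$ is that the service time and the regeneration time have the same
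law. This is why the same number $\theta_c$ appears on both sides of
(\ref{KEY}).

\section{The stationary distribution}\label{STAT}

The last assertion of (B) also holds in a stronger sense, which concerns all
the vertices of the stationary tree at once. The argument uses the
reversibility of $G$, noted in~\cite[Section~3]{FKL} by analogy
with~\cite{PUH}.

\begin{corollary}\label{GW}
For $\rho\le e^{-1}$, the stationary law of $G$ is that of a Galton--Watson
tree whose offspring distribution is Poisson with mean $r$.
\end{corollary}

\begin{proof}
Order the children of each vertex by inserting every newborn at a uniformly
chosen place among its living siblings. This defines a non-explosive chain on
ordered trees, which projects onto $G$. With $d_v$ the number of children of
$v$, the Galton--Watson law is
\[
  \pi(T)=\prod_{v\in T}e^{-r}\frac{r^{d_v}}{d_v!}\,,
\]
and it has total mass $1$ on finite ordered trees because $r\le1$. Let $T'$ be
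obtained from $T$ by inserting a leaf at a given place among the $d$ children
of some vertex. By (\ref{ROOT}), $\pi(T')/\pi(T)=re^{-r}/(d+1)=\rho/(d+1)$,
that is
\[
  \pi(T)\,\frac{\lambda}{d+1}=\pi(T')\,\mu .
\]
Thus every insertion is balanced by the deletion that undoes it, and $\pi$ is
stationary.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AN} K.~B. Athreya and P.~E. Ney, \emph{Branching Processes},
Springer, 1972.

\bibitem{FK} G.~Fayolle and M.~Krikun, Growth rate and ergodicity conditions
for a class of random trees, in \emph{Mathematics and Computer Science II},
Birkh\"auser, 2002.

\bibitem{FKL} G.~Fayolle, M.~Krikun and J.-M. Lasgouttes, Birth and death
processes on certain random trees: classification and stationary laws,
\emph{Probab. Theory Related Fields} \textbf{128} (2004), 386--418;
arXiv:1207.3664.

\bibitem{KIN} J.~F.~C. Kingman, \emph{Poisson Processes}, Oxford University
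Press, 1993.

\bibitem{LIG} T.~M. Liggett, Monotonicity of conditional distributions and
growth models on trees, \emph{Ann. Probab.} \textbf{28} (2000), 1645--1665.

\bibitem{NOR} J.~R. Norris, \emph{Markov Chains}, Cambridge University Press,
1997.

\bibitem{POP} S.~Popov, On transience of M/G/$\infty$ queues,
arXiv:2406.03517 (2024).

\bibitem{PUH} A.~L. Puha, A reversible nearest particle system on the
homogeneous tree, \emph{J. Theoret. Probab.} \textbf{12} (1999).

\bibitem{TAK} L.~Tak\'acs, \emph{Introduction to the Theory of Queues}, Oxford
University Press, 1962.

\end{thebibliography}

\end{document}
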